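\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\hess}[1]{\mathrm{Hess}_{x_{#1}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A necessary and sufficient condition for Monge solutions in the multi-marginal optimal transportation problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a condition on the cost function, tested on pairs of points, under which the multi-marginal Kantorovich problem has a unique solution and this solution is induced by maps. The condition is weaker than twist on splitting sets. For non-degenerate costs it is also necessary: if it fails, the Monge problem has no solution for some choice of marginals. Regularity may be required of the first marginal only, or of any larger collection of marginals. As an application we classify the quadratic costs associated with graphs. In dimension at least two, such a cost has unique Monge solutions for all absolutely continuous marginals exactly when the graph is distance-hereditary.
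\end{abstract}

\section{Introduction}

Let $\mu_1,\dots,\mu_m$ be Borel probability measures on smooth $n$-dimensional manifolds $M_1,\dots,M_m$, and let $c$ be a cost function on $M=M_1\times\dots\times M_m$. The multi-marginal Monge problem is to minimize
\begin{equation*}
\int_{M_1}c(x_1,G_2(x_1),\dots,G_m(x_1))\,d\mu_1 \tag{\textbf{M}}
\end{equation*}
over measurable maps $G_i:M_1\to M_i$ with $G_{i\#}\mu_1=\mu_i$. Its Kantorovich relaxation is to minimize
\begin{equation*}
\int_{M}c(x_1,\dots,x_m)\,d\mu \tag{\textbf{K}}
\end{equation*}
over probability measures $\mu$ on $M$ whose marginals are the $\mu_i$. For bounded continuous costs \textbf{K} always has a solution. The question we consider is for which costs that solution is unique and of the form $(\Id,G_2,\dots,G_m)_\#\mu_1$, for every sufficiently regular choice of marginals.

When $m=2$, it suffices that $c$ be twisted. For $m\geq3$, positive answers were found by Gangbo and \'Swi\c ech \cite{GS} for the quadratic cost, by Heinich \cite{H} for concave functions of the sum, and by Carlier \cite{C} for strictly submodular costs on the line. Pass \cite{P1} gave a general criterion, whose main hypothesis is that a certain tensor $T$ is negative definite. Kim and Pass \cite{KP} then unified these results through a weaker condition, \emph{twist on splitting sets}. Pass and Vargas-Jim\'enez \cite{PV3} extended that condition to the case in which the marginals $\mu_i$ are absolutely continuous for all $i$ in a prescribed set $I\ni1$. All of these conditions are sufficient ones. It is suggested in \cite{PV3} that twist on splitting sets cannot be weakened by much when $I=\{1\}$, but we know of no general converse.

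The purpose of this article is to find the exact condition. We show that twist needs to be tested only on pairs of points which are strictly cheaper than every rearrangement of their coordinates. For every $I$ and every $C^2$ cost, the resulting condition implies uniqueness and Monge solutions; this contains the theorems of \cite{P1}, \cite{KP} and \cite{PV3} for such costs. Under a non-degeneracy assumption the condition is also necessary, even for the mere existence of solutions to \textbf{M}. When $I=\{1\}$, the only assumption needed for this converse is local twistedness in each variable separately, which the condition itself implies. One would like a characterization of this kind with no assumption at all, but we show that there is none: no criterion involving the derivatives of $c$ at finitely many points can cover all smooth costs. On the other hand, no assumption is needed for bi-linear costs, or if the conclusion is required to persist under small perturbations of $c$.

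The condition is concrete enough to be decided in cases that were open. Pass and Vargas-Jim\'enez \cite{PV2} asked for which graphs the cost $-\sum x_i\cdot x_j$, summed over the edges, has unique Monge solutions. They established this for two families of graphs, having shown earlier that it fails for cycles of length at least five \cite{PV1}. We give the complete answer. For $n\geq2$, it holds if and only if the graph is distance-hereditary and $I$ is a connected dominating set.

Our proof of sufficiency is the duality argument of \cite{KP} and \cite{PV3}, with one additional combinatorial step. Our proof of necessity builds an optimal measure with two branches over $x_1$. Unique optimizers of this type were found for particular costs by Moameni and Pass \cite{MP} and by Gerolin, Kausamo and Rajala \cite{GKR}. The closest precedent is the recent counterexample for the three-marginal Coulomb cost \cite{O}, where the branches are obtained, as they are here, from concave quadratic potentials and the implicit function theorem. What we add is that every failure of the Monge property, for any non-degenerate cost, is witnessed by such a construction.

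Section 2 contains the definitions and compares our condition with earlier ones. The main theorem is stated and proved in section 3. In section 4 we apply it to the tensor $T$, to costs on the line, to bi-linear costs and to graphs.

\section{Preliminaries and definitions}

As in \cite{P1}, each $M_i$ is a relatively compact open subset of a larger manifold, and $c\in C^2(\overline{M_1}\times\dots\times\overline{M_m})$. We write $D_{x_i}c$ for the differential in the $i$th variable and $D^2_{x_ix_j}c$ for the matrix of mixed second derivatives. Throughout, $I$ is a subset of $\{1,\dots,m\}$ containing $1$.

We call a measure on $M_i$ \emph{regular} if it gives no mass to Lipschitz hypersurfaces (to points, if $n=1$). Absolutely continuous measures are regular, as are measures that vanish on sets of Hausdorff dimension at most $n-1$. A locally semi-concave function is differentiable outside countably many Lipschitz hypersurfaces \cite{Z}, and hence almost everywhere for any regular measure.

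We use Kellerer's duality theorem \cite{K} in the following form; see \cite[Section 2]{P1}.

\begin{theorem}\label{du}
For any marginals, \textbf{K} has a solution. There are locally semi-concave functions $u_i:M_i\to\R$ such that $\sum_iu_i(x_i)\leq c(x)$ on $M$, with equality $\mu$ almost everywhere for every solution $\mu$ to \textbf{K}.
\end{theorem}

We also use the elementary converse. Suppose that $\mu_i(U_i)=1$, that $u_i$ is a bounded Borel function on $U_i$, and that $\Psi=c-\sum_iu_i$ is non-negative on $\prod_iU_i$. If some competitor in \textbf{K} is concentrated on $\{\Psi=0\}$, then the solutions are exactly the competitors concentrated on this set.

\begin{definition}
The cost is \emph{$(1,j)$-twisted} if $x_j\mapsto D_{x_1}c(x)$ is injective whenever the other variables are fixed. It is \emph{locally $(1,j)$-twisted} if every point of $M$ has a product neighbourhood on which this holds.
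\end{definition}

\begin{definition}
For $x\in M$, let $\G_c(x)$ be the graph on $\{1,\dots,m\}$ in which $i\neq j$ are adjacent when $D^2_{x_ix_j}c(x)$ is invertible. The cost is \emph{$(i,j)$-non-degenerate} if $i$ and $j$ are adjacent for every $x$.
\end{definition}

By the inverse function theorem, a $(1,j)$-non-degenerate cost is locally $(1,j)$-twisted. Recall that $I$ is a \emph{connected dominating set} of a graph if it induces a connected subgraph and every vertex outside $I$ has a neighbour in $I$.

We now come to the new notions. Given distinct points $a,b\in M$, let $\Delta=\{i:a_i\neq b_i\}$. For $P\subseteq\Delta$, let $z^P$ be the point whose $i$th coordinate is $b_i$ for $i\in P$ and $a_i$ otherwise. Thus $z^\emptyset=a$ and $z^\Delta=b$.

\begin{definition}
We call $(a,b)$ a \emph{strict pair} if there are real numbers $t_i$, $i\in\Delta$, such that
\begin{equation}\label{strict}
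c(b)-c(a)=\sum_{i\in\Delta}t_i,\qquad c(z^P)-c(a)>\sum_{i\in P}t_i\quad\text{for }\emptyset\neq P\subsetneq\Delta .
\end{equation}
We then set $t_i=0$ for $i\notin\Delta$.
\end{definition}

Adding the inequalities for $P$ and its complement gives
\begin{equation}\label{swap}
c(z^P)+c(z^{\Delta\setminus P})>c(a)+c(b)\quad\text{for }\emptyset\neq P\subsetneq\Delta .
\end{equation}
A pair with $|\Delta|=1$ is always strict, and a pair with $|\Delta|=2$ is strict if and only if (\ref{swap}) holds.

\begin{definition}
An \emph{$I$-obstruction} is a strict pair $(a,b)$ such that $a_1=b_1$ and
\begin{equation*}
D_{x_i}c(a)=D_{x_i}c(b)\quad\text{for every }i\in I\text{ with }a_i=b_i .
\end{equation*}
We say that $c$ is \emph{$I$-twisted on strict pairs} if it has no $I$-obstruction.
\end{definition}

For $m=2$ this is the usual twist condition. For $m=3$ and $I=\{1\}$, it says that $c$ is $(1,2)$- and $(1,3)$-twisted, and that $D_{x_1}c(x_1,a_2,a_3)=D_{x_1}c(x_1,b_2,b_3)$ implies
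\begin{equation*}
c(x_1,a_2,b_3)+c(x_1,b_2,a_3)\leq c(x_1,a_2,a_3)+c(x_1,b_2,b_3).
\end{equation*}

Let us compare this with the earlier conditions. Twist on splitting sets \cite{KP} requires, for all Borel functions with $\sum_iu_i\leq c$ and all $x_1$, that $D_{x_1}c(x_1,\cdot)$ be injective on the set where equality holds. The condition of \cite{PV3} requires injectivity only among those points of equality at which $u_i$ is differentiable for every $i\in I\setminus\{1\}$.

An $I$-obstruction $(a,b)$ violates these requirements. To see this, put $u_i(a_i)=0$ and $u_i(b_i)=t_i$. For $i\in I$ and $s\in\{a,b\}$, extend $u_i$ to a small coordinate ball centred at $s_i$ by the formula $u_i(s_i)+D_{x_i}c(s)\xi-\kappa|\xi|^2$, with $\kappa$ large. Wherever $u_i$ is not yet defined, let it be a very negative constant. Then $c(a)+\sum_iu_i\leq c$, by Taylor's theorem near $a$ and $b$ and by (\ref{strict}) near the other points $z^P$. Equality holds at $a$ and $b$, where $D_{x_1}c$ takes the same value. So the conditions of \cite{KP} and \cite{PV3} imply ours. Example \ref{exbil} shows that the converse fails, even if all the matrices $D^2_{x_ix_j}c$ are invertible.

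\section{Monge solutions}

Our main result is the following.

\begin{theorem}\label{main}
Consider these statements about the cost $c$.
\begin{enumerate}
\item[(i)] $c$ is $I$-twisted on strict pairs.
\item[(ii)] Whenever $\mu_i$ is regular for all $i\in I$, problem \textbf{K} has a unique solution, this solution has the form $(\Id,G_2,\dots,G_m)_\#\mu_1$, and $(G_2,\dots,G_m)$ is the $\mu_1$ almost everywhere unique solution to \textbf{M}.
\item[(iii)] Problem \textbf{M} has a solution whenever all the marginals are compactly supported and $\mu_i$ has a continuous density for all $i\in I$.
\end{enumerate}
Then (i) implies (ii), and (ii) implies (iii). The three statements are equivalent under either of the following assumptions.
\begin{enumerate}
\item[(A)] $I=\{1\}$, and $c$ is locally $(1,j)$-twisted for $j=2,\dots,m$.
\item[(B)] $I$ is a connected dominating set of $\G_c(x)$ for every $x\in M$.
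\end{enumerate}
\end{theorem}

For $I=\{1,\dots,m\}$, assumption (B) asks only that each $\G_c(x)$ be connected. For $I=\{1\}$, statement (i) applied to pairs with $|\Delta|=1$ gives (A). In this case, therefore, an arbitrary $C^2$ cost satisfies (i) if and only if it satisfies both (A) and (iii).

\begin{proof}[Proof that (i) implies (ii) and (ii) implies (iii)]
The second implication is clear. Assume (i), and take the functions $u_i$ of Theorem \ref{du}. For $i\in I$, let $E_i$ be a Borel set of full $\mu_i$ measure at each point of which $u_i$ is differentiable. For $i\notin I$, let $E_i=M_i$. Every solution to \textbf{K} is concentrated on the Borel set
\begin{equation*}
\Gamma=\Big\{x\in E_1\times\dots\times E_m:\ \sum_iu_i(x_i)=c(x)\Big\}.
\end{equation*}

Suppose $\Gamma$ contains two distinct points with the same first coordinate. Among all such pairs, choose $(a,b)$ with $|\Delta|$ as small as possible. If $\emptyset\neq P\subsetneq\Delta$, then $z^P$ lies in $\prod_iE_i$, has first coordinate $a_1$, and differs from $a$ in $|P|<|\Delta|$ places. By minimality $z^P\notin\Gamma$, so $c(z^P)>\sum_iu_i(z^P_i)$. Hence (\ref{strict}) holds with $t_i=u_i(b_i)-u_i(a_i)$. Moreover, $c-\sum_iu_i$ is minimal at both $a$ and $b$. For $i\in I$ with $a_i=b_i$, it follows that
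\begin{equation*}
D_{x_i}c(a)=Du_i(a_i)=D_{x_i}c(b).
\end{equation*}
Thus $(a,b)$ is an $I$-obstruction, contrary to (i).

The projection of $\Gamma$ to $M_1$ is therefore injective. By the Lusin--Souslin theorem, $\Gamma$ is the graph of a Borel map $(G_2,\dots,G_m)$ on a Borel subset of $M_1$. Every solution to \textbf{K} must then equal $(\Id,G_2,\dots,G_m)_\#\mu_1$. In particular these maps solve \textbf{M}, and the two problems have the same value. Any other solution to \textbf{M} induces a solution to \textbf{K}, and so agrees with $(G_2,\dots,G_m)$ almost everywhere.
\end{proof}

Since we may remove any null set from $E_1$, this argument still works if there are obstructions, provided that their first coordinates all lie in a $\mu_1$-null set.

For the converse we need a lemma from linear algebra. It will ensure that all the marginals indexed by $I$ have densities in our counterexample.

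\begin{lemma}\label{matrix}
Let $J$ be a finite non-empty set, let $j\notin J$, and let $B=(B_{kl})_{k,l\in J\cup\{j\}}$ be a symmetric matrix with $n\times n$ blocks. Suppose that the graph joining $k\neq l$ when $B_{kl}$ is invertible is connected. Then, for a dense set of symmetric block diagonal matrices $K=\mathrm{diag}(K_i)_{i\in J}$, the matrix $B_{JJ}+K$ is invertible and every $n\times n$ block of $(B_{JJ}+K)^{-1}B_{Jj}$ is invertible.
\end{lemma}

\begin{proof}
The determinant of the $i$th block is a rational function of $K$. It therefore suffices to find, for each fixed $i\in J$, one $K$ at which it is defined and non-zero. We use induction on $|J|$. If $J=\{i\}$, take $K_i=\Id-B_{ii}$.

Otherwise, choose $l\in J\setminus\{i\}$ and put $K_l=\tau^{-1}\Id-B_{ll}$, where $\tau\neq0$. Consider the system $(B_{JJ}+K)\xi+B_{Jj}\xi_j=0$ for $\xi=(\xi_k)_{k\in J}$. Its $l$th equation reads $\xi_l=-\tau\sum_{k\neq l}B_{lk}\xi_k$, where the sum includes $k=j$. Substituting this into the other equations gives a system of the same form on $J\setminus\{l\}$, with the symmetric matrix
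\begin{equation*}
B'_{kk'}=B_{kk'}-\tau B_{kl}B_{lk'} .
\end{equation*}
As a polynomial in $\tau$, $\det B'_{kk'}$ has constant term $\det B_{kk'}$, and its coefficient of $\tau^n$ is $\pm\det B_{kl}\det B_{lk'}$. So for all but finitely many $\tau$, the graph of $B'$ contains every old edge not meeting $l$ and joins any two neighbours of $l$. It is then connected. By induction we can choose the remaining $K_k$ so that the reduced system, and hence the original one, is uniquely solvable, with $\xi_i$ an invertible linear function of $\xi_j$.
\end{proof}

The next proposition shows that (iii) implies (i) under (A) or (B), and so completes the proof of Theorem \ref{main}.

\begin{proposition}\label{nec}
Let $(a,b)$ be an $I$-obstruction. Assume either that (A) holds, or that $I$ is a connected dominating set of both $\G_c(a)$ and $\G_c(b)$. Then there are compactly supported marginals, with continuous densities for $i\in I$, such that \textbf{K} has a unique solution and \textbf{M} has none. If $c$ is smooth, these densities can be taken smooth.
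\end{proposition}

\begin{proof}
Fix $j\in\Delta$ and put $J=I\setminus\{j\}$; note that $1\in J$. Below, $s$ stands for either $a$ or $b$. For $i\in J\cup\{j\}$ choose coordinates on $M_i$ centred at $s_i$. We use the same chart for $a$ and $b$ if $a_i=b_i$, and charts with disjoint domains otherwise. Denote the coordinates by $\xi=(\xi_i)_{i\in J}$ and, on $M_j$, by $\eta$. Let $c^s(\xi,\eta)$ be the cost in these coordinates, with each remaining variable $x_i$ frozen at $s_i$.

We first construct one branch through each of $a$ and $b$. Choose symmetric matrices $K_i$, $i\in J$, such that
\begin{equation*}
R^s=D^2_{\xi\xi}c^s(0,0)+\mathrm{diag}(K_i)
\end{equation*}
is positive definite for both values of $s$. Such choices form a non-empty open set. Under the second assumption of the proposition, $J\cup\{j\}$ induces a connected subgraph of $\G_c(s)$. The conclusion of Lemma \ref{matrix} is an open condition on $K$, so in this case we can also arrange that all the blocks of $(R^s)^{-1}D^2_{\xi\eta}c^s(0,0)$ are invertible, for both $s$. Set
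\begin{align*}
\varphi^s_i(\xi_i)&=D_{x_i}c(s)\xi_i-\tfrac12\xi_i^TK_i\xi_i\qquad(i\in J),\\
\Phi^s(\xi,\eta)&=c^s(\xi,\eta)-c(s)-\sum_{i\in J}\varphi_i^s(\xi_i).
\end{align*}
Then $D_\xi\Phi^s(0,0)=0$ and $D^2_{\xi\xi}\Phi^s(0,0)=R^s$. The implicit function theorem gives a $C^1$ map $\xi^s(\eta)$, defined near $0$, with
\begin{equation*}
\xi^s(0)=0,\quad D_\xi\Phi^s(\xi^s(\eta),\eta)=0,\quad D\xi^s(0)=-(R^s)^{-1}D^2_{\xi\eta}c^s(0,0).
\end{equation*}
Under the second assumption, each component $\xi_i^s$ is a $C^1$ diffeomorphism near $0$. Under (A), we have $J=\{1\}$ and $D_\xi c^s(\xi^s(\eta),\eta)=D\varphi_1^s(\xi^s(\eta))$. Local $(1,j)$-twistedness then shows that $\xi_1^s$ is injective near $0$. By invariance of domain, it is a homeomorphism between neighbourhoods of $0$.

Next we build potentials that serve both branches. Put $\varphi^s_j(\eta)=\Phi^s(\xi^s(\eta),\eta)$, and put $\varphi_i^s=0$ for the frozen variables. All the $\varphi_i^s$ are continuous and vanish at $s_i$. Given $0<\rho\leq r$, let $U_i^s$ be the coordinate ball about $s_i$ of radius $r$ if $i\in J$, the ball of radius $\rho$ if $i=j$, and $\{s_i\}$ otherwise. On $U_i=U_i^a\cup U_i^b$ define
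\begin{equation*}
u_i=\varphi_i^a\ \text{ on }U_i^a,\qquad u_i=t_i+\varphi_i^b\ \text{ on }U_i^b.
\end{equation*}
For $i\in\Delta$ the two sets are disjoint. For $i\notin\Delta$ the two formulas agree, because $t_i=0$ and, when $i\in I$, $D_{x_i}c(a)=D_{x_i}c(b)$.

Let $\Psi=c-c(a)-\sum_iu_i$. Its domain $\prod_iU_i$ is a union of boxes, one around each point $z^P$. Take $r$ so small that $D^2_{\xi\xi}\Phi^s$ is positive definite whenever $|\eta|<r$ and all $|\xi_i|<r$. By (\ref{strict}) and continuity, we may also assume that $\Psi>0$ on the boxes with $\emptyset\neq P\subsetneq\Delta$. Then take $\rho$ so small that $\xi_i^s$ maps $U_j^s$ into $U_i^s$ for all $i\in J$, and the homeomorphism and diffeomorphism properties above hold on $U_j^s$.

On the box around $s$, the equality in (\ref{strict}) gives
\begin{equation*}
\Psi=\Phi^s(\xi,\eta)-\Phi^s(\xi^s(\eta),\eta).
\end{equation*}
By strict convexity this is non-negative and vanishes exactly on the set $\Gamma^s=\{\xi=\xi^s(\eta)\}$. Hence $\Psi\geq0$ on $\prod_iU_i$, with zero set $\Gamma^a\cup\Gamma^b$.

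Let $\mu_1$ be a probability measure with a smooth density, compactly supported in the neighbourhood $\xi_1^a(U_j^a)\cap\xi_1^b(U_j^b)$ of $a_1$. Over this neighbourhood, $\Gamma^s$ is the graph of a continuous map $G^s$ into $M_2\times\dots\times M_m$. Put
\begin{equation*}
\mu=\tfrac12(\Id,G^a)_\#\mu_1+\tfrac12(\Id,G^b)_\#\mu_1,
\end{equation*}
and let $\mu_2,\dots,\mu_m$ be its other marginals. They are compactly supported. Under the second assumption, $G_i^s$ is a $C^1$ diffeomorphism for every $i\in I\setminus\{1\}$, and it is smooth if $c$ is. So the marginals have the stated densities.

The measure $\mu$ solves \textbf{K}, and every solution is concentrated on $\Gamma^a\cup\Gamma^b$. Since $U_j^a$ and $U_j^b$ are disjoint, this set is a graph over $x_j$. A measure on it is determined by its $j$th marginal, so $\mu$ is the only solution. It is not induced by maps from $M_1$, because $G_j^a\neq G_j^b$ everywhere.

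It remains to see that \textbf{M} and \textbf{K} have the same value. Pratelli \cite{Pr} proved this for two marginal problems on Polish spaces, with a continuous cost bounded below and a non-atomic first marginal. Apply his theorem to $\mu_1$ and the projection of $\mu$ to $M_2\times\dots\times M_m$. It yields competitors in \textbf{M} whose costs approach $\int c\,d\mu$. A solution to \textbf{M} would thus induce a solution to \textbf{K}, which is impossible.
\end{proof}

We close this section by examining what survives without (A) and (B). The first part of the corollary says that (i) is always necessary for a stable existence theorem. The second rules out a characterization of (ii), among all smooth costs, by forbidding certain values of $c$ and its derivatives on finite sets.

\begin{corollary}\label{degenerate}
\begin{enumerate}
\item If $c$ fails (i), there is $\chi\in C_c^\infty(M)$ such that $c+\epsilon\chi$ fails (iii) for all small $\epsilon\neq0$. Consequently, the sets of costs satisfying (i), (ii) and (iii) have the same interior in the $C^2$ topology.
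\item Let $M_i=(0,1)^n$. The zero cost fails (ii), but for every finite $F\subset M$ there is a smooth cost which satisfies (ii) and vanishes to infinite order on $F$. In particular, (ii) does not imply (i) in general.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $(a,b)$ be an $I$-obstruction. Choose $\chi$ to vanish at every $z^P$ and to equal $\sum_{i<k}\xi_i\cdot\xi_k$ near $a$ and near $b$, in product charts centred at these points. Then $(a,b)$ is still an $I$-obstruction for $c+\epsilon\chi$. The mixed derivatives at $a$ and $b$ become $D^2_{x_ix_k}c+\epsilon\,\Id$, which are invertible for small $\epsilon\neq0$. Proposition \ref{nec} now gives the first part.

For the zero cost every competitor in \textbf{K} is optimal, so (ii) fails. Given $F$, let $f$ be a non-constant real polynomial vanishing at every scalar coordinate of every point of $F$. Let $h=\exp(-1/f^2)$, extended by zero at the roots of $f$, and let $g:\R^n\to\R^n$ apply $h$ to each coordinate. The cost $c=g(x_1)\cdot(x_2+\dots+x_m)$ vanishes to infinite order on $F$. By (\ref{swap}), any strict pair with $a_1=b_1$ has $|\Delta|=1$, so it can be an obstruction only if $Dg(a_1)$ is singular. As $h'$ has finitely many zeros, this confines $a_1$ to finitely many hyperplanes. These are null for any regular $\mu_1$, so (ii) holds by the remark following the proof of sufficiency. Finally, if $F$ contains two points differing only in $x_m$, they form an $I$-obstruction.
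\end{proof}

\section{Examples}

We now decide condition (i) for several classes of costs. Statements (i), (ii) and (iii) always refer to Theorem \ref{main}.

\begin{example}[The tensor condition]
Let $M_2,\dots,M_{m-1}$ be Riemannian, and let $c$ be $(1,m)$-twisted and $(1,m)$-non-degenerate. For points $y,y(2),\dots,y(m-1)\in M$ with $y_i(i)=y_i$, the tensor of \cite{P1} is $T=S+H$, where
\begin{align*}
S&=-\sum_{i\neq j}D^2_{x_ix_j}c(y)+\sum_{i,j}\big(D^2_{x_ix_m}c\,(D^2_{x_1x_m}c)^{-1}D^2_{x_1x_j}c\big)(y),\\
H&=\sum_i\big(\hess{i}c(y(i))-\hess{i}c(y)\big).
\end{align*}
All sums in this example run over $2,\dots,m-1$. As in \cite[Proposition 4.3]{KP}, we assume that each set
\begin{equation*}
Y_{x_1,p}=\{(x_2,\dots,x_{m-1}):D_{x_1}c(x_1,\dots,x_m)=p\text{ for some }x_m\}
\end{equation*}
is geodesically convex. We claim that (i) holds with $I=\{1\}$ in each of two cases: if $T<0$ everywhere, or if $T\leq0$ everywhere and $c$ is $(1,j)$-twisted for all $j$. The first case is the theorem of \cite{P1}, whose computation we adapt.

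Suppose $(a,b)$ is a $\{1\}$-obstruction, and let $p=D_{x_1}c(a)$. Join the middle coordinates of $a$ to those of $b$ by a geodesic $(\gamma_2,\dots,\gamma_{m-1}):[0,1]\to Y_{a_1,p}$. It is non-constant, by $(1,m)$-twistedness. Twistedness and the implicit function theorem complete it to a $C^1$ curve $\gamma=(a_1,\gamma_2,\dots,\gamma_m)$ from $a$ to $b$ along which $D_{x_1}c=p$. Thus $\dot\gamma_m=-(D^2_{x_1x_m}c)^{-1}\sum_jD^2_{x_1x_j}c\,\dot\gamma_j$, and the function $g(t)=\sum_iD_{x_i}c(\gamma)\dot\gamma_i$ satisfies
\begin{equation}\label{g1}
g'=\sum_i\hess{i}c(\gamma)\langle\dot\gamma_i,\dot\gamma_i\rangle-S\langle\dot\gamma,\dot\gamma\rangle .
\end{equation}

Let $a(i,t)$ and $b(i,t)$ be the points $a$ and $b$ with their $i$th coordinate replaced by $\gamma_i(t)$. Put $\alpha_i(t)=c(a(i,t))$, $\beta_i(t)=c(b(i,t))$ and
\begin{equation*}
\delta_i=\alpha_i(1)+\beta_i(0)-c(a)-c(b).
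\end{equation*}
If $i\in\Delta$ and $|\Delta|\geq2$, then $\delta_i>0$ by (\ref{swap}). Otherwise $\delta_i=0$. By the mean value theorem, $\alpha_i'(\tau_i)-\beta_i'(\tau_i)=\delta_i$ for some $\tau_i\in(0,1)$. Therefore
\begin{equation}\label{g2}
g(1)-g(0)=\sum_i\big(\beta_i'(1)-\alpha_i'(0)\big)=\sum_i\Big(\int_0^{\tau_i}\alpha_i''\,dt+\int_{\tau_i}^1\beta_i''\,dt-\delta_i\Big).
\end{equation}
Take $y=\gamma(t)$, and take $y(i)$ to be $a(i,t)$ for $t<\tau_i$ and $b(i,t)$ afterwards. The integrands in (\ref{g2}) are then $\hess{i}c(y(i))\langle\dot\gamma_i,\dot\gamma_i\rangle$, and comparison with (\ref{g1}) yields
\begin{equation*}
\sum_i\delta_i=\int_0^1T\langle\dot\gamma,\dot\gamma\rangle\,dt .
\end{equation*}
The left side is non-negative, which excludes $T<0$. If $c$ is $(1,j)$-twisted for all $j$, then $|\Delta|\geq2$ and the left side is positive, which excludes $T\leq0$.

The convexity of $Y_{x_1,p}$ is not listed in the July 2010 preprint version of \cite{P1}, but the proof there uses it, and it cannot be omitted. Take $M_1=M_2=(-3,3)$, $M_3=(0,1)\cup(2,3)$ and $c=-x_1x_2-x_1x_3-x_2h(x_3)$, where $h(t)=t$ on $(0,1)$ and $h(t)=t-4$ on $(2,3)$. Then $T=-1$, yet $(0,2,\frac12)$ and $(0,0,\frac52)$ form a $\{1\}$-obstruction, so (iii) fails.
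\end{example}

\begin{example}[Costs on the line]
Let the $M_i$ be intervals, let $I=\{1\}$, and let $c$ be $(1,j)$-non-degenerate for all $j$. After reversing some of the intervals, we may assume $c_{x_1x_j}<0$. Then (i), (ii) and (iii) hold if and only if $c_{x_ix_j}\leq0$ everywhere for all $i\neq j$. This gives a converse to Carlier's theorem \cite{C}.

Indeed, these inequalities imply $c(a\vee b)+c(a\wedge b)\leq c(a)+c(b)$, where $\vee$ and $\wedge$ denote the coordinatewise maximum and minimum. By (\ref{swap}), every strict pair then satisfies $a\leq b$ or $b\leq a$ coordinatewise. If also $a_1=b_1$, then $c_{x_1}(a)\neq c_{x_1}(b)$ because $c_{x_1x_j}<0$. Conversely, suppose $c_{x_ix_j}(a)>0$, so that $i,j\geq2$. By the implicit function theorem, we can increase $a_i$ and decrease $a_j$ slightly to reach a point $b$ with $c_{x_1}(b)=c_{x_1}(a)$. This pair satisfies (\ref{swap}), and so is an obstruction.
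\end{example}

\begin{example}[Bi-linear costs]\label{exbil}
Let the $M_i$ be non-empty bounded open subsets of $\R^n$, and let $c=\sum_{i<j}x_i^TA_{ij}x_j$. Put $A_{ji}=A_{ij}^T$ and $(Av)_i=\sum_{j\neq i}A_{ij}v_j$. No assumption is made on the matrices. We claim that (i) and (ii) are both equivalent to the non-existence of $v\in(\R^n)^m$ such that, with $\Delta=\{i:v_i\neq0\}$,
\begin{gather}
v\neq0,\qquad v_1=0,\qquad (Av)_i=0\ \text{ for }i\in I\setminus\Delta,\label{lin}\\
\sum_{i\in P,\ j\in\Delta\setminus P}v_i^TA_{ij}v_j<0\quad\text{for }\emptyset\neq P\subsetneq\Delta.\label{cut}
\end{gather}

Let $b=a+v$. Then (\ref{swap}) is the same as (\ref{cut}). Conversely, with $t_i=D_{x_i}c(a)v_i+\frac12v_i\cdot(Av)_i$, the quantity $c(z^P)-c(a)-\sum_{i\in P}t_i$ equals $-\frac12$ times the sum in (\ref{cut}), for every $P\subseteq\Delta$. So (\ref{cut}) characterizes strict pairs. Since $D_{x_i}c(b)-D_{x_i}c(a)=(Av)_i$ and $v$ may be rescaled, this proves the claim about (i).

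It remains to show that an obstruction $(a,a+v)$ contradicts (ii). Let $U_i$ be the ball of radius $r$ about $a_i$ for $i\in I$, and $\{a_i\}$ otherwise. Write $v^P=z^P-a$, and for $x\in\prod_iU_i$ put
\begin{equation*}
e_P(x)=c(x+v^P)-c(x)-\sum_{i\in P}\big(t_i+(x_i-a_i)\cdot(Av)_i\big).
\end{equation*}
Then $e_\Delta(x)=\sum_{i\notin\Delta}(x_i-a_i)\cdot(Av)_i=0$, by (\ref{lin}). For small $r$, we have $e_P>0$ whenever $\emptyset\neq P\subsetneq\Delta$, and the sets $U_i$ and $U_i+v_i$ are disjoint for $i\in\Delta$.

Let $\nu$ solve \textbf{K} for the uniform measures on the $U_i$, and let $u_i$ be the restrictions to $U_i$ of its potentials. For $i\in\Delta$, extend $u_i$ to $U_i+v_i$ by
\begin{equation*}
u_i(x_i+v_i)=u_i(x_i)+t_i+(x_i-a_i)\cdot(Av)_i .
\end{equation*}
Then $\Psi=c-\sum_iu_i$ satisfies $\Psi(x+v^P)=\Psi(x)+e_P(x)\geq0$. The average of $\nu$ and its translate by $v$ is concentrated on $\{\Psi=0\}$, so it is optimal. Its marginals are absolutely continuous for $i\in I$. As $v_1=0\neq v$, it is not induced by maps from $M_1$.

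For $m=3$ and $I=\{1\}$, we conclude that (ii) holds if and only if $A_{12}$ and $A_{13}$ are invertible and $w^TA_{23}A_{13}^{-1}A_{12}w\leq0$ for all $w$. This applies to $c=-x_1\cdot x_2-x_1\cdot x_3+x_2^TRx_3$, where $R$ is the rotation of $\R^2$ through a right angle. That cost is not twisted on splitting sets. Indeed, the points $a$ and $a+(0,w,-w)$ give equality in (\ref{swap}), so they form a splitting set, and $D_{x_1}c$ takes the same value at both.
\end{example}

\begin{example}[Costs associated with graphs]
Let $\G$ be a simple graph on $\{1,\dots,m\}$, with adjacency matrix $W=(w_{ij})$. On non-empty bounded open subsets of $\R^n$, consider
\begin{equation*}
c_\G(x)=-\sum_{i<j}w_{ij}\,x_i\cdot x_j .
\end{equation*}
This has the same optimizers as $\sum_{i<j}w_{ij}|x_i-x_j|^2$. The complete graph gives the cost of \cite{GS}.

A graph is \emph{distance-hereditary} if it is connected and each of its induced paths is a shortest path. Trees and connected complete multipartite graphs are examples. We use two results of Bandelt and Mulder \cite{BM}.
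\begin{enumerate}
\item[(BM1)] A connected graph is distance-hereditary if and only if it has none of the following induced subgraphs: a cycle of length at least five; a $5$-cycle with one chord; a $5$-cycle with two chords at a common vertex; a $6$-cycle with one chord, joining opposite vertices.
\item[(BM2)] A distance-hereditary graph with at least two vertices has a vertex of degree one or a pair of \emph{twins}, that is, two vertices with the same neighbours apart from each other.
\end{enumerate}
\end{example}

\begin{theorem}\label{graph}
The cost $c_\G$ satisfies (ii) if and only if $I$ is a connected dominating set of $\G$ and either $n=1$ or $\G$ is distance-hereditary.

If $n\geq2$ and $\G$ is connected but not distance-hereditary, there are marginals for which \textbf{K} has infinitely many solutions, and there are marginals for which \textbf{M} has no solution. In both cases all $m$ marginals can be taken to have smooth, compactly supported densities.
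\end{theorem}

For this cost, condition (\ref{cut}) reads
\begin{equation}\label{pos}
\sum_{i\in P,\ j\in\Delta\setminus P}w_{ij}\,v_i\cdot v_j>0\quad\text{for }\emptyset\neq P\subsetneq\Delta .
\end{equation}
It forces $\Delta$ to induce a connected subgraph. We need one lemma for each direction of the theorem.

\begin{lemma}\label{dh}
Let $\mathcal H$ be a distance-hereditary graph with vertex set $\Delta\cup\{k\}$, where $k\notin\Delta\neq\emptyset$, and with adjacency matrix $(w_{ij})$. If the non-zero vectors $v_i$, $i\in\Delta$, satisfy (\ref{pos}), then $\sum_{i\in\Delta}w_{ki}v_i\neq0$.
\end{lemma}

\begin{proof}
Write $s_j=\sum_{i\in\Delta}w_{ji}v_i$. We use induction on $|\Delta|$. If $k$ has degree one, then $s_k$ is one of the $v_i$; this covers the case $|\Delta|=1$. Otherwise $|\Delta|\geq2$, and (BM2) leaves three cases.

Suppose $k$ has a twin $j$. Then $s_k=s_j+w_{kj}v_j$. By (\ref{pos}) with $P=\{j\}$, we get $v_j\cdot s_k\geq v_j\cdot s_j>0$.

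Suppose $l\in\Delta$ has degree one. Its neighbour $l'$ lies in $\Delta$, because $\Delta$ is connected. In this case we delete $l$.

Suppose $l,l'\in\Delta$ are twins. In this case we delete $l$ and replace $v_{l'}$ by $v_l+v_{l'}$. The new vector is non-zero. If $|\Delta|=2$, this is because (\ref{pos}) gives $v_l\cdot v_{l'}>0$. If $|\Delta|>2$, it follows from (\ref{pos}) with $P=\{l,l'\}$.

In the last two cases, the smaller graph is connected, hence distance-hereditary by (BM1), and $s_k$ is unchanged. Each sum (\ref{pos}) for the smaller graph equals the sum for $\mathcal H$ in which $l$ is placed on the same side as $l'$. The inductive hypothesis therefore gives $s_k\neq0$.
\end{proof}

Optimal measures on linear spaces of dimension greater than $n$ are a known source of non-uniqueness \cite{P2}\cite{PV1}; see \cite{BF} for recent work on the maximal dimension of optimal measures. The next lemma produces such a space for every graph that contains one of the subgraphs in (BM1).

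\begin{lemma}\label{kernel}
Let $n\geq2$, and let $\G$ be connected but not distance-hereditary. Then there are quadratic forms $q_i$ on $\R^n$ such that $Q=2c_\G+\sum_iq_i(x_i)$ is non-negative, and its null space $L$ has dimension greater than $n$ and projects onto each factor $\R^n$.
\end{lemma}

\begin{proof}
Each graph listed in (BM1) is a cycle of length at least five whose chords, if any, all meet one vertex. So $\G$ has an induced path $p_0,\dots,p_\ell$ with $\ell\geq3$, and a further vertex $k$ adjacent to both $p_0$ and $p_\ell$. Let $N=\{k,p_0,\dots,p_\ell\}$, and let $F$ be the set of remaining vertices. For small $\epsilon>0$, put
\begin{equation*}
\widetilde W=(\tilde w_{ij})_{i,j\in N}=W_{NN}+W_{NF}(\epsilon^{-1}\Id-W_{FF})^{-1}W_{FN}=W_{NN}+O(\epsilon).
\end{equation*}

Let $\omega_s=(\cos(s\pi/\ell),\sin(s\pi/\ell),0,\dots,0)\in\R^n$. Then $\omega_\ell=-\omega_0$ and $\omega_s\cdot\omega_{s+1}\geq\frac12$. For $\lambda>0$, define $v\in(\R^n)^N$ by
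\begin{gather*}
v_k=0,\qquad v_{p_s}=\lambda\omega_s\ \ (0<s<\ell),\qquad v_{p_\ell}=\omega_\ell,\\
v_{p_0}=-\frac1{\tilde w_{kp_0}}\sum_{s=1}^\ell\tilde w_{kp_s}v_{p_s}.
\end{gather*}
The last formula says that $(\widetilde Wv)_k=0$. In the limit $\epsilon=0$ we have $v_{p_0}=\omega_0+O(\lambda)$. Fix $\lambda$ so small that, in this limit, $v_{p_s}\cdot v_{p_{s+1}}>0$ for all $s$. Because the path is induced, the quadratic form
\begin{equation*}
\Lambda(\theta)=\sum_{\substack{i,j\in N\setminus\{k\}\\ i<j}}\tilde w_{ij}\,(v_i\cdot v_j)(\theta_i-\theta_j)^2
\end{equation*}
is positive definite modulo constants when $\epsilon=0$. Fix $\epsilon>0$ so small that this remains true, that $v_{p_0}\neq0$, and that $\epsilon^{-1}\Id-W_{FF}$ is positive definite.

For $i\in N\setminus\{k\}$ we have $v_i\neq0$, so there is a symmetric matrix $K_i$ with $K_iv_i=(\widetilde Wv)_i$. Let $K_k=0$. On $(\R^n)^N$ consider the quadratic forms
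\begin{equation*}
q(x)=\sum_{i\in N}x_i^TK_ix_i-\sum_{i,j\in N}\tilde w_{ij}\,x_i\cdot x_j,\qquad d(x)=\sum_{i\in N}\mathrm{dist}(x_i,\R v_i)^2.
\end{equation*}
Both have zero gradient at $v$, so both descend to the quotient by $\R v$. If $d(x)=0$, then $x_i=\theta_iv_i$ for all $i$, and $q(x)=\Lambda(\theta)$. On the unit sphere of the quotient, then, $q$ is positive wherever $d$ vanishes. By compactness, $q+\kappa d\geq0$ for large $\kappa$. Now let
\begin{equation*}
Q_0(x)=2c_\G(x)+\sum_{i\in N}x_i^TK_ix_i+\kappa\,d(x_N)+\epsilon^{-1}\sum_{i\in F}|x_i|^2 .
\end{equation*}
By the definition of $\widetilde W$, the minimum of $Q_0$ over the variables $x_F$ is $(q+\kappa d)(x_N)$. Hence $Q_0\geq0$, and $Q_0$ vanishes at some extension $\bar v$ of $v$.

Among all non-negative forms $2c_\G+\sum_iq_i(x_i)$ that vanish at $\bar v$, choose one, $Q$, whose null space $L$ has the largest dimension. Suppose the $i$th projection of $L$ is orthogonal to some $e\neq0$. Let $\sigma$ be the minimum of $Q$ on the affine space $\{e\cdot x_i=1\}$; it is attained, since $Q$ is a non-negative quadratic form. Then $Q-\sigma(e\cdot x_i)^2$ is non-negative, and it vanishes on $L$ and at the minimizer, which is not in $L$. This contradicts maximality. So $L$ projects onto every factor. Its $k$th projection sends $\bar v\neq0$ to zero, and therefore $\dim L>n$.
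\end{proof}

\begin{proof}[Proof of Theorem \ref{graph}]
We use the criterion of Example \ref{exbil}. Suppose first that $I$ is not a connected dominating set. Let $I_0$ be the component of $1$ in the subgraph induced by $I$, and let $V$ be the set of vertices neither in $I_0$ nor adjacent to it. Then $V$ contains $I\setminus I_0$ and is non-empty. Let $\Delta$ be a component of the subgraph induced by $V$. No vertex of $I\setminus\Delta$ is adjacent to $\Delta$. So if $v_i$ equals a fixed non-zero vector on $\Delta$ and zero elsewhere, then (\ref{lin}) and (\ref{pos}) hold, and (ii) fails.

Suppose next that $I$ is a connected dominating set, and that $v$ satisfies (\ref{lin}) and (\ref{pos}). There is a path from $1$ to $\Delta$ all of whose vertices, except perhaps the last, lie in $I$. The vertex $k$ preceding its first visit to $\Delta$ lies in $I\setminus\Delta$ and is adjacent to $\Delta$. By (\ref{lin}), $\sum_iw_{ki}v_i=0$. If $\G$ is distance-hereditary, this contradicts Lemma \ref{dh}, applied to the connected subgraph induced by $\Delta\cup\{k\}$. If $n=1$, then (\ref{pos}) with $P=\{i:v_i>0\}$ shows that the $v_i$, $i\in\Delta$, all have the same sign, which is again a contradiction. So (ii) holds in both cases.

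Finally, let $n\geq2$, and let $\G$ be connected but not distance-hereditary. Take $Q$ and $L$ from Lemma \ref{kernel}, and fix $a\in M$. The function $Q(x-a)$ differs from $2c_\G(x)$ by a sum of functions of single variables. So every probability measure on $(a+L)\cap M$ is optimal for its marginals. Let $f$ be a smooth probability density on $a+L$, compactly supported in $M$ and positive at $a$. Since $L$ projects onto each factor, all its marginals have smooth densities.

As $\dim L>n$, for each $i$ there is a non-zero $e^i\in L$ whose $i$th component is zero. Let $\phi\not\equiv0$ be a smooth function on $a+L$, supported close to $a$. Then $\psi=\partial_{e^1}\cdots\partial_{e^m}\phi$ is not identically zero, and it integrates to zero along the fibres of every projection. For small $\tau$, the functions $f+\tau\psi$ are therefore distinct probability densities with the same marginals, and all of them solve \textbf{K}.

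This shows that (ii) fails for every $I$. In particular, by Theorem \ref{main}, there is a $\{1,\dots,m\}$-obstruction. Since $\G_{c_\G}(x)=\G$ is connected, Proposition \ref{nec} provides smooth marginals for which \textbf{M} has no solution.
\end{proof}

For $I=\{1\}$ and $n\geq2$, the answer takes a particularly simple form. Every graph in (BM1) contains an induced path on four vertices, and such a path together with a vertex adjacent to all of it is the third graph in that list. So the theorem of Gangbo and \'Swi\c ech extends to $c_\G$, with regularity assumed of $\mu_1$ alone, exactly when vertex $1$ is adjacent to all the others and $\G$ has no induced path on four vertices.

\end{document}
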